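\documentclass[a4paper,11pt]{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,parskip,fullpage,hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\divisor{div}
\newcommand\field{\mathbf{k}}
\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fa{\mathfrak{a}}
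\newcommand\aF{\alpha_{\mathrm{F}}}
\newcommand\limaF{\overline{\alpha}_{\mathrm{F}}}
\newcommand\nvol{\widehat{\vol}}

\title{On Tian's criterion \\ for the Frobenius alpha-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove a version of Tian's criterion for Pande's Frobenius alpha-invariant:
  a complex Fano variety is K-semistable
  if the invariants of its reductions modulo~$p$ tend to~$1/2$.
  This threshold is optimal.
  We also show that these invariants need not tend to
  the minimum of~$1/2$ and the complex alpha-invariant,
  by giving smooth counterexamples in every dimension at least four.
  The local form of the argument gives the optimal upper bound
  for the F-signature of a klt singularity in terms of its normalized volume.
\end{abstract}

\section{Introduction}
Let~$X$ be a Fano variety of dimension~$n$ over an algebraically closed field~$\field$,
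i.e., a projective klt variety for which~$-K_X$ is ample.
Its alpha-invariant~$\alpha(X)$ is the supremum of the~$t\geq 0$
such that~$(X,tD)$ is log canonical for all effective~$D\sim_\QQ-K_X$.

For~$\field=\mathbb{C}$, the criterion of Tian \cite{tian},
in the algebraic form due to Odaka--Sano \cite{odaka-sano}, reads
\begin{equation}
  \label{equation:tian}
  \alpha(X)\geq\frac{n}{n+1}
  \quad\Longrightarrow\quad
  \text{$X$ is K-semistable},
\end{equation}
and a strict inequality gives K-stability.

\paragraph{The Frobenius alpha-invariant}
In characteristic~$p>0$, Pande \cite{pande} introduced the invariant
\begin{equation}
  \aF(X)=\sup\{t\geq 0\mid
  \text{$(X,tD)$ is globally F-regular for all effective $D\sim_\QQ-K_X$}\},
\end{equation}
which we take to be zero if~$X$ is not globally F-regular.
For a complex Fano variety we write~$\limaF(X)$
for the upper limit of the invariants of its reductions modulo~$p$,
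see Section~\ref{subsection:reduction}.

It is shown in op.~cit.\ that~$\aF=\alpha$ for toric varieties,
but also that~$\aF\leq 1/2$ always holds.
In dimension at least two the invariant therefore never reaches the threshold in \eqref{equation:tian}.
This leaves two questions open.
Can~$\aF$ nevertheless detect K-stability?
And is the bound~$1/2$ the only difference between the two invariants, in the sense that
\begin{equation}
  \label{equation:question}
  \limaF(X)=\min\{\alpha(X),1/2\}?
\end{equation}
We show that the first question has a positive answer and the second a negative one.

\paragraph{Global case}
We write~$\delta(X)$ for the stability threshold \cite{fujita-odaka,blum-jonsson},
so that a complex Fano variety is K-semistable if and only if~$\delta(X)\geq 1$.

\begin{alphatheorem}
  \label{theorem:criterion}
  Let~$X$ be a complex Fano variety of dimension~$n$, and set~$a=\limaF(X)$. Then
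  \begin{equation}
    \label{equation:delta-bound}
    \delta(X)\geq a\left(1+\left(\frac{a}{1-a}\right)^n\right).
  \end{equation}
  In particular, if~$\limaF(X)=1/2$ then~$X$ is K-semistable.
  If in addition~$\alpha(X)>1/2$, then~$X$ is K-stable.
\end{alphatheorem}

The inequality \eqref{equation:delta-bound} also holds in characteristic~$p$, with~$a=\aF(X)$.
By Example~\ref{example:toric} the threshold~$1/2$ cannot be lowered in any dimension~$n\geq 2$.

Theorem~\ref{theorem:criterion} shows that~$\limaF$ depends on
how vanishing orders are distributed in the anticanonical ring,
whereas~$\alpha$ only records the largest ones.
The two differ already for smooth varieties.

\begin{alphatheorem}
  \label{theorem:counterexample}
  For all~$d\geq 2$ and~$1\leq r\leq\binom{d}{2}$
  there exists a smooth complex Fano variety~$X_{r,d}$ of dimension~$r+d+1$ with
  \begin{equation}
    \limaF(X_{r,d})\leq\frac{2}{3+2^{r/(r+d)}}<\frac12=\alpha(X_{r,d}).
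  \end{equation}
  There also exists a smooth complex Fano variety~$X$ with~$\limaF(X)<\alpha(X)=3/7$.
\end{alphatheorem}

Thus \eqref{equation:question} fails in every dimension at least four,
and assuming~$\alpha(X)<1/2$ does not repair it.
We do not determine the exact value of~$\limaF$ in these examples.

\paragraph{Local case}
Let~$x\in X$ be a closed point on a klt variety, with normalized volume~$\nvol(x,X)$ \cite{li-volume}.
In characteristic~$p$ we write~$s(x,X)$ for the F-signature \cite{huneke-leuschke,tucker},
and over~$\mathbb{C}$ we write~$\overline{s}(x,X)$ for the upper limit of the F-signatures of the reductions.

\begin{alphatheorem}
  \label{theorem:signature}
  Let~$x\in X$ be a complex klt singularity of dimension~$n\geq 2$. Then
  \begin{equation}
    \label{equation:signature}
    \overline{s}(x,X)\leq\frac{\nvol(x,X)}{2^{n-1}\,n!}.
  \end{equation}
  The same bound holds for~$s(x,X)$ in characteristic~$p$.
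  Equality is attained in every dimension.
\end{alphatheorem}

All three theorems come from the bilinear pairing defined by the trace of Frobenius.
Sections with large vanishing order along a divisor are orthogonal for this pairing,
so a lower bound on its rank limits how many such sections there can be.

\paragraph{Earlier results and related work}
\begin{itemize}
  \item Pande \cite{pande} uses the duality between complementary degrees of the anticanonical ring
    to prove that~$\aF\leq 1/2$, and to bound the F-signature of anticanonical cones.
    We take this duality from op.~cit.
    The new step is to apply it to the filtration of an arbitrary divisor over~$X$.

  \item The orthogonality in Lemma~\ref{lemma:order} is the computation by which
    Hara--Watanabe \cite{hara-watanabe} show that F-pure pairs are log canonical.

  \item A comparison as in \eqref{equation:signature}, with~$n!$ in place of~$2^{n-1}n!$,
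    is due to Y.~Liu, see \cite{li-liu-xu}.
    We prove no lower bounds for F-signatures or for~$\aF$; these are studied in \cite{liu-pande}.

  \item Liu--Zhuang \cite{liu-zhuang} show that the constant in Tian's criterion is sharp.
    Stibitz--Zhuang \cite{stibitz-zhuang} lower it to~$1/2$ for birationally superrigid varieties.

  \item The varieties in Theorem~\ref{theorem:counterexample} are conic bundles
    of the kind constructed by Casagrande--Druel \cite{casagrande-druel}.
\end{itemize}

\section{Preliminaries}
Throughout, $\field$ is algebraically closed.
In characteristic~$p>0$ we write~$F$ for the absolute Frobenius, and~$q=p^e$.

\subsection{Divisors over Fano varieties}
Let~$X$ be a klt variety.
A \emph{divisor over~$X$} is a prime divisor~$E$ on a normal variety~$Y$
with a projective birational morphism~$\pi\colon Y\to X$.
Its log discrepancy~$A(E)>0$ is one plus the coefficient of~$E$ in~$K_Y-\pi^*K_X$.
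If~$s$ is a nonzero section of the reflexive sheaf~$\cO_X(-mK_X)$, then~$\divisor(s)$ is~$\QQ$-Cartier,
and~$\ord_E(s)$ denotes the coefficient of~$E$ in~$\pi^*\divisor(s)$.
This is additive on products.

Now let~$X$ be Fano of dimension~$n$. We set
\begin{equation}
  R_m=\HH^0(X,\cO_X(-mK_X)),
  \qquad
  \cF^\lambda R_m=\{s\in R_m\mid\ord_E(s)\geq\lambda\},
\end{equation}
and for~$\lambda\geq 0$
\begin{equation}
  V_E(\lambda)=\frac{\vol(-\pi^*K_X-\lambda E)}{(-K_X)^n}.
\end{equation}
The function~$V_E$ is continuous and non-increasing, with~$V_E(0)=1$.
If~$m\to\infty$ and~$\lambda_m/m\to\lambda$, then
\begin{equation}
  \label{equation:asymptotics}
  \dim\cF^{\lambda_m}R_m=V_E(\lambda)\frac{(-K_X)^n}{n!}m^n+o(m^n).
\end{equation}
For~$m$ divisible by the Cartier index this follows from the continuity of the volume,
and the other~$m$ are reduced to this case by multiplying with finitely many fixed sections.
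Because~$-\pi^*K_X$ is nef and big, we have~$V_E(\lambda)<1$ for~$\lambda>0$ \cite{fulger-kollar-lehmann}.

Set~$T(E)=\sup\{\lambda\mid V_E(\lambda)>0\}$ and~$S(E)=\int_0^\infty V_E(\lambda)\,\mathrm{d}\lambda$.
We will use the following results of \cite{blum-jonsson,fujita,li-criterion}.

\begin{proposition}
  \label{proposition:valuative}
  For a complex Fano variety~$X$ we have
  \begin{equation}
    \alpha(X)=\inf_E\frac{A(E)}{T(E)},
    \qquad
    \delta(X)=\inf_E\frac{A(E)}{S(E)}.
  \end{equation}
  It is K-semistable if and only if~$A(E)\geq S(E)$ for all~$E$,
  and it is K-stable if~$A(E)>S(E)$ for all~$E$.
\end{proposition}

In characteristic~$p$ we take the formula for~$\delta(X)$ as its definition.

\subsection{The trace of Frobenius}
Let~$X$ be a normal variety in characteristic~$p$.
Duality for~$F^e$ on the smooth locus gives the \emph{trace}
\begin{equation}
  \Tr\colon F^e_*\cO_X((1-q)K_X)\to\cO_X.
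\end{equation}
It satisfies~$\Tr(h^qu)=h\Tr(u)$, and is compatible with open immersions, automorphisms and products.
For every Weil divisor~$D$, the assignment~$u\mapsto\Tr(u\cdot-)$ is an isomorphism
\begin{equation}
  \label{equation:duality}
  \HH^0(X,\cO_X((1-q)K_X-D))\cong\Hom(F^e_*\cO_X(D),\cO_X).
\end{equation}
A pair~$(X,\Delta)$ is \emph{globally F-regular} if for every effective divisor~$D$
there is an~$e\geq 1$ such that
the natural map~$\cO_X\to F^e_*\cO_X(\lceil(q-1)\Delta\rceil+D)$ splits.
We refer to \cite{schwede-smith} for this material.

\begin{lemma}
  \label{lemma:order}
  Let~$X$ be klt, let~$E$ be a divisor over~$X$, and let~$u$ be a section of~$\cO_X((1-q)K_X)$.
  If~$\ord_E(u)>(q-1)A(E)$, then the function~$\Tr(u)$ vanishes along~$E$.
\end{lemma}

\begin{proof}
  Regard~$u$ as a rational section of~$\cO_Y((1-q)K_Y)$.
  As such, its order along~$E$ is the integer
  \begin{equation}
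    \ord_E(u)-(q-1)(A(E)-1)>q-1.
  \end{equation}
  At the generic point of~$E$ we can thus write~$u=h^qu'$,
  with~$h$ an equation for~$E$ and~$u'$ regular.
  The traces of~$X$ and~$Y$ agree on a common open subset, so~$\Tr(u)=h\Tr(u')$.
\end{proof}

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}
\label{subsection:reduction}
Let~$X$ be a complex Fano variety, and choose a model over a finitely generated subring~$\Lambda\subset\mathbb{C}$.
For a closed point~$\fp\in\Spec\Lambda$ let~$X_\fp$ be the geometric fiber. We define
\begin{equation}
  \limaF(X)=\inf_U\sup_{\fp\in U}\aF(X_\fp),
\end{equation}
where~$U$ runs over the sufficiently small nonempty open subsets of~$\Spec\Lambda$.
By Chevalley's theorem this does not change when~$\Lambda$ is enlarged, so it is independent of the model.
If~$X$ is defined over~$\QQ$ it equals~$\limsup_{p\to\infty}\aF(X_p)$.
The number~$\overline{s}(x,X)$ is defined in the same way.

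\section{The trace pairing in the global case}
Let~$X$ be a Fano variety in characteristic~$p$.
For integers with~$m+m'=q-1$ we have the \emph{trace pairing}
\begin{equation}
  \label{equation:pairing}
  R_m\times R_{m'}\to\HH^0(X,\cO_X)=\field:(s,s')\mapsto\Tr(ss')^q,
\end{equation}
where the~$q$th power makes it~$\field$-bilinear.
In Section~\ref{subsection:volumes} we use it to constrain the functions~$V_E$.
Theorems~\ref{theorem:criterion} and~\ref{theorem:counterexample}
are then proven in Sections~\ref{subsection:criterion} and~\ref{subsection:conic-bundles}.

\subsection{An inequality for volumes}
\label{subsection:volumes}
The following is part of the description of~$\aF$ in \cite{pande}. We include the argument.

\begin{lemma}
  \label{lemma:nondegenerate}
  Let~$0<t<\aF(X)$ and~$0<m\leq tq$.
  Then \eqref{equation:pairing} induces an injection~$R_m\hookrightarrow R_{m'}^\vee$.
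\end{lemma}

\begin{proof}
  Let~$s\in R_m$ be nonzero, and set~$D=\divisor(s)$ and~$\Delta=\frac{t}{m}D$.
  The pair~$(X,\Delta)$ is globally F-regular.
  Applying the definition to~$\lceil\Delta\rceil$,
  we find~$q'=p^{e'}$ and a Weil divisor~$D'\geq q'\Delta$ such that~$\cO_X\to F^{e'}_*\cO_X(D')$ splits.

  In particular~$\cO_X\to F_*\cO_X$ splits, and hence so does~$\cO_X(D')\to F_*\cO_X(pD')$.
  We can therefore replace~$(q',D')$ by~$(pq',pD')$, and assume that~$q'\geq q$.
  As~$m\leq tq$ we have~$D'\geq(q'/q)D$, so the split map factors as
  \begin{equation}
    \cO_X\to F^e_*\cO_X(D)\to F^{e'}_*\cO_X((q'/q)D)\to F^{e'}_*\cO_X(D').
  \end{equation}
  Thus the first arrow splits.
  By \eqref{equation:duality} there exists~$s'\in R_{m'}$ with~$\Tr(ss')=1$.
\end{proof}

Comparing~$\dim R_m$ and~$\dim R_{m'}$ gives Pande's bound~$\aF(X)\leq 1/2$.
We now compare the filtrations.

\begin{proposition}
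  \label{proposition:volumes}
  Let~$X$ be a Fano variety of dimension~$n$, in characteristic~$p$ (resp.~over~$\mathbb{C}$).
  Set~$a=\aF(X)$ (resp.~$a=\limaF(X)$), and assume that~$a>0$.
  For every divisor~$E$ over~$X$ and all~$\theta\in[0,1]$ we have
  \begin{equation}
    \label{equation:volumes}
    \left(\frac{a}{1-a}\right)^nV_E\left(\frac{\theta A(E)}{a}\right)
    +V_E\left(\frac{(1-\theta)A(E)}{1-a}\right)\leq 1.
  \end{equation}
\end{proposition}

\begin{proof}
  By continuity it suffices to prove \eqref{equation:volumes} with~$a$ replaced by any~$t\in(0,a)$.
  Write~$A=A(E)$.

  We start in characteristic~$p$.
  For large~$q$ take~$m=\lfloor tq\rfloor$ and~$m'=q-1-m$, and consider
  \begin{equation}
    W=\cF^{q\theta A}R_m,
    \qquad
    W'=\cF^{q(1-\theta)A}R_{m'}.
  \end{equation}
  For~$s\in W$ and~$s'\in W'$ we have~$\ord_E(ss')\geq qA>(q-1)A$.
  By Lemma~\ref{lemma:order} the constant~$\Tr(ss')$ is zero.
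  Lemma~\ref{lemma:nondegenerate} therefore embeds~$W$ in the annihilator of~$W'$, so that
  \begin{equation}
    \dim W+\dim W'\leq\dim R_{m'}.
  \end{equation}
  Dividing by~$\dim R_{m'}$ and letting~$q\to\infty$, we obtain the inequality from \eqref{equation:asymptotics}.

  Now let~$X$ be complex. We can take~$Y$ and~$E$ smooth.
  After enlarging~$\Lambda$ and shrinking~$\Spec\Lambda$ they have smooth projective models,
  and we can assume that each~$Y_\fp\to X_\fp$ is birational, that~$E_\fp$ is prime,
  and that
  \begin{equation}
    A(E_\fp)=A(E),
    \qquad
    (-K_{X_\fp})^n=(-K_X)^n.
  \end{equation}
  Upper semicontinuity of~$\mathrm{h}^0$ applies to every line bundle on the model of~$Y$, at every~$\fp$.
  It gives~$V_{E_\fp}(\lambda)\geq V_E(\lambda)$ for rational~$\lambda$, and hence for all~$\lambda$.
  As~$t<\limaF(X)$, there is a~$\fp$ with~$t<\aF(X_\fp)$.
  The variety~$X_\fp$ is globally F-regular, thus klt,
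  and the inequality for~$E_\fp$ implies the one for~$E$.
\end{proof}

\subsection{The criterion for K-stability}
\label{subsection:criterion}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
  We can assume that~$a>0$.
  Fix a divisor~$E$ over~$X$, and omit it from the notation.
  Taking~$\theta=1$ in \eqref{equation:volumes} gives~$V(A/a)=0$, and so
  \begin{equation}
    \int_0^1V\left(\frac{\theta A}{a}\right)\mathrm{d}\theta=\frac{aS}{A}.
  \end{equation}
  Since~$a\leq 1-a$ and~$V$ is non-increasing, we also have
  \begin{equation}
    \int_0^1V\left(\frac{(1-\theta)A}{1-a}\right)\mathrm{d}\theta
    \geq\int_0^1V\left(\frac{(1-\theta)A}{a}\right)\mathrm{d}\theta
    =\frac{aS}{A}.
  \end{equation}
  Integrating \eqref{equation:volumes} over~$\theta$ thus yields
  \begin{equation}
    \label{equation:integrated}
    \left(1+\left(\frac{a}{1-a}\right)^n\right)\frac{aS}{A}\leq 1.
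  \end{equation}
  This proves \eqref{equation:delta-bound}, over~$\mathbb{C}$ as well as in characteristic~$p$.
  For~$a=1/2$ it says that~$S\leq A$.

  Suppose finally that~$a=1/2$ and~$\alpha(X)>1/2$, so that~$T<2A$.
  For all small~$\theta>0$ we then have~$V(2(1-\theta)A)=0$ and~$V(2\theta A)<1$.
  Hence \eqref{equation:volumes} is strict on an interval, and \eqref{equation:integrated} becomes~$S<A$.
  We conclude by Proposition~\ref{proposition:valuative}.
\end{proof}

\begin{example}
  \label{example:toric}
  For an integer~$c\geq 1$ let~$Z_c$ be the toric Fano surface with rays~$(c,\pm1)$ and~$(-c-1,\pm1)$.
  Its anticanonical polygon has vertices
  \begin{equation}
    (-1/c,0),\qquad(1/(c+1),0),\qquad(0,\pm1).
  \end{equation}
  The barycenter is not the origin, and the largest pairing between a vertex and a ray is~$(c+1)/c$.
  By the toric formulae in \cite{blum-jonsson},
  $Z_c$ is not K-semistable and~$\alpha(Z_c)=c/(2c+1)$.
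  The same holds for~$Z_c\times(\PP^1)^{n-2}$.
  Because~$\aF=\alpha$ for toric Fano varieties \cite{pande},
  these are K-unstable varieties for which~$\limaF$ is arbitrarily close to~$1/2$.
\end{example}

\begin{remark}
  The singular Fano varieties of \cite{liu-zhuang} with~$\alpha=n/(n+1)$ are not K-stable.
  Theorem~\ref{theorem:criterion} shows that they have~$\limaF<1/2$,
  so \eqref{equation:question} also fails with~$\alpha$ arbitrarily close to~$1$.
\end{remark}

\subsection{Smooth counterexamples}
\label{subsection:conic-bundles}

\begin{construction}
  \label{construction:conic-bundle}
  Let~$r,d\geq 1$, and let~$B=P\times Q$ with~$P=(\PP^1)^r$ and~$Q=(\PP^1)^d$.
  Let~$L$ and~$H$ be the pullbacks of~$\cO(1,\ldots,1)$ from~$P$ and~$Q$, so that~$-K_B=2L+2H$.
  Choose a smooth divisor~$C=\{f=0\}$ in~$|L+2H|$.
  Consider the split~$\PP^2$-bundle over~$B$ with fiber coordinates~$x,y,z$
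  of classes~$\xi+H$, $\xi+L+H$ and~$\xi$.
  In it we take the conic bundle
  \begin{equation}
    X_{r,d}=\{xy=fz^2\},
    \qquad
    \varphi\colon X_{r,d}\to B.
  \end{equation}
\end{construction}

Write~$X=X_{r,d}$. It is smooth because~$C$ is, and adjunction gives~$-K_X=\xi+2L+2H$.
In a section of this class, the coefficients of~$x$, $y$ and~$z$
have the ample classes~$2L+H$, $L+H$ and~$2L+2H$. Hence~$X$ is Fano.

The group~$\Gm$ acts by~$(x:y:z)\mapsto(\tau x:\tau^{-1}y:z)$.
Under the isomorphism~$\cO_X(\xi)\cong\omega_{X/B}^{-1}$
the section~$z$ is the vector field generating this action, so it is invariant.
Using the equation to eliminate~$xy$, we find that the weight spaces of~$R_m$ are
\begin{equation}
  \label{equation:weights}
  \begin{aligned}
    R_{m,j}&=x^jz^{m-j}\,\HH^0(B,2mL+(2m-j)H), \\
    R_{m,-j}&=y^jz^{m-j}\,\HH^0(B,(2m-j)L+(2m-j)H),
  \end{aligned}
\end{equation}
for~$0\leq j\leq m$.

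\paragraph{The Frobenius alpha-invariant}
Applying the trace pairing to a single weight space gives an explicit bound.

\begin{lemma}
  \label{lemma:upper-bound}
  In characteristic~$p$, let~$X$ be as in Construction~\ref{construction:conic-bundle},
  and let~$X'$ be a smooth Fano variety or a point. Then
  \begin{equation}
    \aF(X\times X')\leq\frac{2}{3+2^{r/(r+d)}}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let~$0<t<\aF(X\times X')$.
  For large~$q$ set~$m=\lfloor tq\rfloor$ and~$m'=q-1-m$. As~$t<1/2$ we have~$m\leq m'$.
  The trace pairing of~$X\times X'$ is the tensor product of those of the factors.
  Lemma~\ref{lemma:nondegenerate} therefore gives an injection~$R_m\hookrightarrow R_{m'}^\vee$ for~$X$.

  The pairing is~$\Gm$-invariant, so~$R_{m,m}$ embeds in~$R_{m',-m}^\vee$.
  By \eqref{equation:weights} this implies
  \begin{equation}
    (2m+1)^r(m+1)^d\leq(2m'-m+1)^{r+d}.
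  \end{equation}
  In the limit~$q\to\infty$ we get~$2^rt^{r+d}\leq(2-3t)^{r+d}$, which is the claimed bound.
\end{proof}

\paragraph{The complex alpha-invariant}
For the rest of this section~$\field=\mathbb{C}$.
We first reduce the computation to the base.

\begin{lemma}
  \label{lemma:base}
  Let~$0<t\leq 1/2$.
  Assume that~$(B,t(cC+G))$ is log canonical
  for all rational~$b\in[0,2]$ and~$c\in[0,1]$ and all effective~$G\sim_\QQ bL+(2-c)H$.
  Then~$\alpha(X)\geq t$.
\end{lemma}

\begin{proof}
  We need that~$(X,\frac{t}{m}\divisor(s))$ is log canonical for all nonzero~$s\in R_m$.
  Log canonical thresholds are lower semicontinuous,
  so after taking a limit under~$\Gm$ we can assume that~$s$ is an eigenvector.
  Thus~$s=x^jz^{m-j}g$ or~$s=y^jz^{m-j}g$, as in \eqref{equation:weights}.
  Set
  \begin{equation}
    \Delta=\frac{t}{m}(jC+\divisor(g)).
  \end{equation}
  By assumption~$(B,\Delta)$ is log canonical.

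  Consider the sections~$\Sigma_1=\{x=z=0\}$ and~$\Sigma_2=\{y=z=0\}$ of~$\varphi$. We have
  \begin{equation}
    \divisor(z)=\Sigma_1+\Sigma_2,
    \qquad
    \divisor(x)\leq2\Sigma_1+\varphi^*C,
    \qquad
    \divisor(y)\leq2\Sigma_2+\varphi^*C.
  \end{equation}
  As~$t(m+j)/m\leq 1$, it follows that~$\frac{t}{m}\divisor(s)\leq\Sigma_1+\Sigma_2+\varphi^*\Delta$.

  Locally over~$B$, the function~$x/z$ defines a birational map to~$B\times\PP^1$,
  and its logarithmic differential generates~$\omega_{X/B}(\Sigma_1+\Sigma_2)$.
  So~$(X,\Sigma_1+\Sigma_2+\varphi^*\Delta)$ is crepant birational
  to the product of~$(B,\Delta)$ and~$(\PP^1,0+\infty)$.
  It is therefore log canonical.
\end{proof}

\begin{proposition}
  \label{proposition:one-half}
  If~$d\geq 2$, $r\leq\binom{d}{2}$ and~$C$ is general, then~$\alpha(X_{r,d})=1/2$.
\end{proposition}

\begin{proof}
  From~$-K_X\sim\Sigma_1+\Sigma_2+2(L+H)$ we get~$\alpha(X)\leq 1/2$.
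  For the other inequality we use inversion of adjunction \cite{kawakita} in the following form.
  If~$M$ is a smooth divisor on a smooth variety, $\Delta$ is effective,
  and~$\Delta=\mu M+\Delta'$ with~$\mu\leq 1$ and~$M$ not a component of~$\Delta'$,
  then~$\Delta$ is log canonical near~$M$ provided that~$(M,\Delta'|_M)$ is.

  For~$u\in P$ write~$C_u\subset Q$ for the fiber of~$C$. We claim that~$(Q,C_u)$ is log canonical.
  At every point of~$B$ the sections of~$L+2H$ generate the~$2$-jets in the direction of~$Q$.
  The jets with vanishing constant and linear terms and with Hessian of rank at most one
  have codimension~$1+d+\binom{d}{2}>\dim B$, so a general~$f$ avoids them.
  At each of its points, $C_u$ is thus either smooth
  or cuts out a node on a general smooth surface through that point.
  The claim follows by inversion of adjunction.

  Next, $(Q,\Gamma)$ is log canonical for all effective~$\Gamma\sim_\QQ H$.
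  Indeed, every fiber of a projection~$Q\to\PP^1$ has coefficient at most~$1$ in~$\Gamma$,
  so we can restrict to that fiber and use induction on~$d$.

  Now let~$c$ and~$G$ be as in Lemma~\ref{lemma:base}.
  The divisor~$G$ has degree at most~$2$ on each factor~$\PP^1$ of~$P$,
  and~$C$ contains no~$\{u\}\times Q$.
  Hence every fiber of the projection to such a factor has coefficient at most~$1$ in~$\frac12(cC+G)$.
  Restricting to these fibers one factor at a time, we are reduced to a pair of the form
  \begin{equation}
    \left(Q,\frac{c}{2}C_u+\left(1-\frac{c}{2}\right)\Gamma\right),
    \qquad
    0\leq\Gamma\sim_\QQ H.
  \end{equation}
  Its boundary is a convex combination of two log canonical boundaries, so it is log canonical.
  Lemma~\ref{lemma:base} applies with~$t=1/2$.
\end{proof}

We also need the threefold~$X_{1,1}$, which is the family~4.5 of Mori--Mukai.
Its alpha-invariant is computed in \cite{cheltsov-shramov}, and it follows quickly from the above.

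\begin{lemma}
  \label{lemma:three-sevenths}
  For~$r=d=1$ and~$f=u_0v_1^2-u_1v_0^2$ we have~$\alpha(X_{1,1})=3/7$.
\end{lemma}

\begin{proof}
  A one-dimensional torus acts on~$B$ and preserves all curves~$C_\tau=\{u_0v_1^2=\tau u_1v_0^2\}$, where~$\tau\neq 0$.
  To check the assumption of Lemma~\ref{lemma:base} we can take~$G$ invariant, by semicontinuity.
  Then~$cC+G$ is supported on the four coordinate lines and finitely many~$C_\tau$,
  and its coefficients are at most~$2$.
  It has normal crossings away from the two points~$u_1=v_1=0$ and~$u_0=v_0=0$, which are symmetric.

  At the first point, the blowup with weights~$(2,1)$ on~$(u_1,v_1)$ makes the pair toroidal.
  Its exceptional divisor has log discrepancy~$3$.
  Let~$\mu$ and~$\nu$ be the coefficients in~$G$ of~$\{u_1=0\}$ and~$\{v_1=0\}$,
  and let~$\gamma$ be the sum of those of the~$C_\tau$.
  Then~$\mu+\gamma\leq 2$ and~$\nu\leq 2-c$, so the order of~$cC+G$ along the exceptional divisor is
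  \begin{equation}
    2(c+\gamma+\mu)+\nu\leq 6+c\leq 7.
  \end{equation}
  Thus~$\alpha(X_{1,1})\geq 3/7$.
  Conversely, on the chart~$y=1$ the anticanonical section~$xu_1^2v_1$ equals~$z^2fu_1^2v_1$,
  and~$fu_1^2v_1$ has order~$7$ for these weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:counterexample}]
  The general reduction of~$X_{r,d}$ is again as in Construction~\ref{construction:conic-bundle}.
  The first statement thus follows from Lemma~\ref{lemma:upper-bound} and Proposition~\ref{proposition:one-half}.

  For the second, take~$X=X_{21,7}\times X_{1,1}$.
  The alpha-invariant of a product of smooth Fano varieties
  is the minimum of those of the factors \cite{cheltsov-shramov},
  so~$\alpha(X)=3/7$ by Lemma~\ref{lemma:three-sevenths}.
  Lemma~\ref{lemma:upper-bound} gives~$\limaF(X)\leq 2/(3+2^{3/4})$.
  This is less than~$3/7$, because~$(5/3)^4<8$.
\end{proof}

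\section{The trace pairing in the local case}
Let~$x\in X$ be a klt singularity of dimension~$n$, and set~$R=\cO_{X,x}$.
For a divisor~$E$ over~$X$ with center~$x$ we write~$\fa_\lambda=\{g\in R\mid\ord_E(g)\geq\lambda\}$, and
\begin{equation}
  \vol(E)=\limsup_{\lambda\to\infty}\frac{\dim R/\fa_\lambda}{\lambda^n/n!},
  \qquad
  \nvol(x,X)=\inf_EA(E)^n\vol(E).
\end{equation}
Over~$\mathbb{C}$ this infimum agrees with the one over all valuations,
and~$\vol(E)=\lim_m\mathrm{e}(\fa_m)/m^n$ where~$\mathrm{e}$ is the Hilbert--Samuel multiplicity,
see \cite{li-liu-xu}.

In characteristic~$p$, let~$a_q$ be the largest rank of a free summand of~$F^e_*R$,
so that~$s(x,X)=\lim a_q/q^n$.
Let~$M_q$ be the stalk of~$\cO_X((1-q)K_X)$ at~$x$.
By \eqref{equation:duality}, the number~$a_q$ is the rank of the pairing
\begin{equation}
  \label{equation:local-pairing}
  R\times M_q\to\field:(g,u)\mapsto\Tr(gu)(x)^q.
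\end{equation}

\begin{proposition}
  \label{proposition:local}
  In characteristic~$p$, every divisor~$E$ with center~$x$ satisfies
  \begin{equation}
    s(x,X)\leq\frac{A(E)^n\vol(E)}{2^{n-1}\,n!}.
  \end{equation}
\end{proposition}

\begin{proof}
  Set~$\lambda=qA(E)/2$, and let~$\cF^\lambda M_q$ consist of the sections with~$\ord_E\geq\lambda$.
  By Lemma~\ref{lemma:order}, the subspaces~$\fa_\lambda$ and~$\cF^\lambda M_q$
  are orthogonal for \eqref{equation:local-pairing}. Hence
  \begin{equation}
    a_q\leq\dim R/\fa_\lambda+\dim M_q/\cF^\lambda M_q.
  \end{equation}
  Multiplication by a nonzero local section~$w$ of~$\cO_X((q-1)K_X)$
  embeds~$M_q/\cF^\lambda M_q$ in~$R/\fa_{\lambda+\ord_E(w)}$.
  As~$K_X$ is~$\QQ$-Cartier, we can choose~$\divisor(w)$ from a finite set which does not depend on~$q$.
  So~$\ord_E(w)$ is bounded, and
  \begin{equation}
    a_q\leq 2\,\frac{\vol(E)}{n!}\left(\frac{qA(E)}{2}\right)^n+o(q^n).
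  \end{equation}
  It remains to divide by~$q^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:signature}]
  In characteristic~$p$ we take the infimum over~$E$ in Proposition~\ref{proposition:local}.

  Over~$\mathbb{C}$, fix~$E$ and~$m\geq 1$, and spread out~$x\in X$, $E$ and the ideal~$\fa_m$.
  For general~$\fp$ we have~$A(E_\fp)=A(E)$,
  the reduction of~$\fa_m$ has multiplicity~$\mathrm{e}(\fa_m)$,
  and its elements have order at least~$m$ along~$E_\fp$.
  Taking powers of this ideal shows that~$\vol(E_\fp)\leq\mathrm{e}(\fa_m)/m^n$.
  A reduction with positive F-signature is strongly F-regular, thus klt.
  Proposition~\ref{proposition:local} therefore gives
  \begin{equation}
    2^{n-1}\,n!\;\overline{s}(x,X)\leq A(E)^n\,\frac{\mathrm{e}(\fa_m)}{m^n}.
  \end{equation}
  Letting~$m\to\infty$ and taking the infimum over~$E$ proves \eqref{equation:signature}.

  For equality, let~$x\in X$ be the vertex of the cone over the Segre embedding of~$(\PP^1)^{n-1}$.
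  The blowup of~$x$ gives a divisor with~$A(E)=2$ and~$\vol(E)=(n-1)!$,
  so the right-hand side of \eqref{equation:signature} is at most~$2/n$.
  This singularity is toric, and by \cite{von-korff} its F-signature in any characteristic is the volume of
  \begin{equation}
    \{(h,u_1,\ldots,u_{n-1})\in\mathbb{R}^n\mid 0\leq u_i\leq 1,\ 0\leq h-u_i\leq 1\}.
  \end{equation}
  This volume is~$\int_0^2\min\{h,2-h\}^{n-1}\,\mathrm{d}h=2/n$, so \eqref{equation:signature} is an equality.
\end{proof}

\end{document}
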